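\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathfrak{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Brezis-Merle alternatives for Maxwell-Chern-Simons vortices]
{A short proof of the Brezis-Merle alternatives for periodic
Maxwell-Chern-Simons vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ao, Kwon and Lee described the Chern-Simons limit of arbitrary periodic
solutions of the self-dual Maxwell-Chern-Simons system: the normalized neutral
field and the Higgs density approach each other uniformly, and Brezis-Merle type
alternatives hold. We give a short and self-contained proof of their theorem. It
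uses no rescaling, no classification of entire solutions and no Harnack
inequality. The two fields are compared by the maximum principle, the
alternatives are separated by the mean value of the solution, and one Pohozaev
identity gives both the minimal mass and the concentration. The proof also
yields a rate for the first assertion, and the lower bound $8\pi(1+m)$ for the
mass concentrating at a vortex point of multiplicity $m$.
\end{abstract}


\maketitle

\section{Introduction}\label{sec1}

Vortices in the Abelian-Higgs model of superconductivity are electrically
neutral (see \cite{JT}), whereas those in the self-dual Chern-Simons (CS) model
of \cite{HKP,JW} are charged. Lee, Lee and Min \cite{LLM} found that the Maxwell
term and the Chern-Simons term can be kept together without losing self-duality,
provided that a neutral scalar field is added. Their Maxwell-Chern-Simons (MCS)
model formally contains the other two as limits. The (CS) limit was studied by
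Chae and Kim \cite{ChK} for topological solutions in the plane, and by Ricciardi
and Tarantello \cite{RT} and Ricciardi \cite{R} for periodic solutions with a
fixed Chern-Simons parameter. Ao, Kwon and Lee \cite{AKL} then allowed this
parameter to diverge, with no restriction on the solutions or on the vortex
points. The purpose of this article is to give a simpler proof of their main
result, \cite[Theorem 1.1]{AKL}.

Let $\Omega$ be a flat two torus, and let $Z=\{p_1,\dots,p_\ell\}\subset\Omega$
be a nonempty set of distinct vortex points with multiplicities
$m_i\in\{1,2,\dots\}$. Periodic self-dual (MCS) vortices correspond to solutions
of
\begin{equation}\label{mcs}
\left\{\begin{array}{l}
\Delta u=\lambda\mu e^u-\mu N+4\pi\sum_{i=1}^{\ell}m_i\delta_{p_i},\\[2pt]
\Delta N=\mu(\mu+\lambda e^u)N-\lambda\mu(\mu+\lambda)e^u
\end{array}\right.\quad\textrm{in }\Omega
\end{equation}
(see \cite{RT,AKL}). Here $e^u$ is the Higgs density, $N$ is twice the neutral
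field, $\mu>0$ is the Chern-Simons mass scale, and $\lambda>0$ is the
Chern-Simons parameter. A dilation of the torus multiplies $\lambda$, $\mu$ and
$N$ by a common constant, so we may take $|\Omega|=1$, as in \cite{AKL}. Let $G$
be the Green's function, given by $-\Delta G=\delta_0-1$ and $\int_\Omega G=0$,
and put
\[
\M=\sum_{i=1}^{\ell}m_i,\qquad u_0(x)=-4\pi\sum_{i=1}^{\ell}m_iG(x-p_i).
\]
For a solution, the functions $u-u_0$, $e^u$ and $N$ are smooth on $\Omega$. We
write $m(q)=m_i$ if $q=p_i$, and $m(q)=0$ if $q\notin Z$.

\begin{theorem}\label{main}
Let $(u_{\lambda,\mu},N_{\lambda,\mu})$ solve \eqref{mcs} along a sequence of
parameters with $\lambda,\mu\to\infty$ and $\lambda/\mu\to0$. Then
\begin{equation}\label{relation}
\Big\|e^{u_{\lambda,\mu}}-\frac{N_{\lambda,\mu}}{\lambda}\Big\|_{L^\infty(\Omega)}
=O\Big(\frac{\lambda}{\mu}\Big)\to0 ,
\end{equation}
and some subsequence has one of the following three behaviors.

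(i) $u_{\lambda,\mu}\to0$ locally uniformly in $\Omega\setminus Z$.

(ii) $u_{\lambda,\mu}+2\ln\lambda-u_0$ converges in $C^1(\Omega)$ to a solution
$\hat w$ of $\Delta\hat w+e^{\hat w+u_0}=4\pi\M$.

(iii) There are a nonempty finite set
$B=\{\hat q_1,\dots,\hat q_s\}\subset\Omega$ and points
$q^j_{\lambda,\mu}\to\hat q_j$ such that
$(u_{\lambda,\mu}+2\ln\lambda)(q^j_{\lambda,\mu})\to+\infty$, while
$u_{\lambda,\mu}+2\ln\lambda\to-\infty$ locally uniformly in
$\Omega\setminus B$. Furthermore, weakly as measures,
\[
\lambda^2e^{u_{\lambda,\mu}}\Big(1-\frac{N_{\lambda,\mu}}{\lambda}\Big)
\rightharpoonup\sum_{j=1}^s\alpha_j\delta_{\hat q_j},
\qquad \alpha_j\ge8\pi\big(1+m(\hat q_j)\big).
\]
\end{theorem}

This contains \cite[Theorem 1.1]{AKL}, which is stated with $o(1)$ in
\eqref{relation} and with $\alpha_j\ge8\pi$ in (iii). The constructions of
particular blow up solutions in \cite[Theorems 1.2 and 1.3]{AKL} are separate
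results, and we do not revisit them.

The only earlier proof that we know is the one in \cite{AKL}. It obtains the
uniform limit in \eqref{relation} by contradiction, after a rescaling by $\mu$
and a discussion of several cases near $Z$. It then follows the work of Choe and
Kim \cite{CK} on the scalar (CS) equation, which is also the starting point of
the recent analysis in \cite{LZ}. A second rescaling, by $\lambda$, and the
symmetry and classification of entire (CS) solutions (see \cite{CFL}) show that
$\sup u_{\lambda,\mu}$ stays below a negative constant unless (i) holds. The
minimal mass $8\pi$ is adapted from \cite[Lemma 4.2]{CK}. Finally, concentration
is proved by the Harnack inequality, a Pohozaev identity on selected circles, and
an expansion of the gradient of a singular limit function.

These steps are replaced here by three observations.
\begin{itemize}
\item The Laplacian of $e^{u+N/\mu}$ is at most $C\lambda^2$, even at the vortex
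points. Hence \eqref{relation} follows from the maximum principle for
$\mu^2-\Delta$.
\item The function $u$ is superharmonic outside $Z$, so (i) holds as soon as the
mean value of $u$ stays bounded. Otherwise Fatou's lemma gives the one bound
that is needed to continue. We never have to keep $\sup u$ away from $0$.
\item In the Pohozaev identity, the neutral field contributes a term of favorable
sign and small errors. If the remaining term is evaluated by symmetrizing the
Green's kernel, the identity gives $\alpha_j\ge8\pi(1+m(\hat q_j))$ directly.
Concentration then follows from the same use of Fatou's lemma.
\end{itemize}

Several ingredients are borrowed. The unknown $u+N/\mu$, its gradient bound, and
the testing of the second equation with $N$ and $x\cdot\nabla N$ appear in
\cite{AKL}. The bounds $u\le0$ and $0\le N\le\lambda$ are due to
\cite[Lemma 2.1]{RT}. The inequality $e^u\le N/\lambda$ and the resulting $L^1$
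identity were found in \cite{ChK} for admissible topological solutions in the
plane. Lemma \ref{lemBM}(ii) is the argument of Brezis and Merle \cite{BM}.
Bartolucci and Tarantello \cite{BT} combined a Pohozaev identity with the
non-integrability of the limit to prove concentration at singular sources.
Symmetrization of the kernel goes back to Delort \cite{D} and Schochet \cite{Sc}
for the Euler equations; it was used for chemotaxis by Senba and Suzuki
\cite{SS}, and for Liouville type equations by Ohtsuka and Suzuki \cite{OS}. We
prove everything that we use, apart from textbook measure theory and linear
elliptic theory \cite{GT}.

Section \ref{sec2} collects the elementary bounds, and Section \ref{sec3}
contains the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sec2}

From now on we drop the subscripts and assume $1\le\lambda\le\mu$. Constants $C$
never depend on $\lambda$ or $\mu$. Integrals with no indicated domain are over
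$\Omega$, and $|x-y|$ is the distance on $\Omega$. The function $G$ is even and
smooth away from $0$, and $G(x)+\frac1{2\pi}\ln|x|$ is smooth near $0$. In
particular,
\[
G\in L^2(\Omega),\qquad G\ge-C,\qquad |\nabla G(x)|\le\frac{C}{|x|},
\qquad u_0\le C,
\]
and $u_0(x)-2m(q)\ln|x-q|$ is smooth near $q$ for every $q\in\Omega$. We set
\[
\e=\frac\lambda\mu,\qquad n=\frac N\lambda,\qquad w=u+\e n,\qquad
f=\lambda^2e^u(1-n).
\]
Then \eqref{mcs} gives
\begin{align}
\Delta(u-u_0)&=4\pi\M-\lambda\mu(n-e^u),\label{equ}\\
-\Delta n&=\mu^2(e^u-n)+\lambda\mu e^u(1-n),\label{eqn}\\
\Delta(w-u_0)&=4\pi\M-f\label{eqw}
\end{align}
in $\Omega$. Outside $Z$ we have $\Delta u=\lambda\mu(e^u-n)$ and $\Delta w=-f$.

\begin{lemma}\label{lemsign}
We have $0\le e^u\le n\le1$ in $\Omega$. In particular, $u$ is nonpositive and
superharmonic in $\Omega\setminus Z$, and $0\le f\le\lambda^2e^u\le\lambda^2$.
\end{lemma}

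\begin{proof}
The maximum of $u$ is attained outside $Z$, and there $\Delta u\le0$ gives
$e^u\le n$. Thus $\max e^u\le\max n$. Suppose that $\max n>1$. At a maximum point
of $n$, both terms on the right of \eqref{eqn} are nonpositive, and they cannot
both vanish. This contradicts $-\Delta n\ge0$, so $n\le1$.

Next, $\Delta e^u\ge\lambda\mu e^u(e^u-n)$ outside $Z$, and hence everywhere by
continuity. Adding \eqref{eqn}, we get
\[
\Delta(e^u-n)\ge(\mu^2+\lambda\mu e^u)(e^u-n).
\]
Therefore $e^u-n$ cannot have a positive maximum.
\end{proof}

\begin{corollary}\label{corint}
We have
\begin{equation}\label{int}
\int f=4\pi\M,\qquad \lambda^2\int(n-e^u)=4\pi\M\e,\qquad
\e^2\int|\nabla n|^2\le4\pi\M\e,
\end{equation}
and
\begin{equation}\label{green}
w=c+u_0+G*f,\qquad\textrm{where }\ c=\int w\le\e.
\end{equation}
\end{corollary}

\begin{proof}
Integrating \eqref{eqw} and \eqref{equ} gives the two identities in \eqref{int}.
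We rewrite \eqref{eqn} as
\begin{equation}\label{eqn2}
-\e^2\Delta n+\lambda^2(n-e^u)=\e f.
\end{equation}
Multiplying by $n$ and using Lemma \ref{lemsign}, we obtain
$\e^2\int|\nabla n|^2\le\e\int f$. Finally, \eqref{green} is Green's formula for
\eqref{eqw}.
\end{proof}

\begin{lemma}\label{lemBM}
Let $f_k\ge0$ be continuous functions on $\Omega$ which converge weakly to a
finite measure $\nu$.

(i) $G*f_k\to G*\nu$ in $L^1(\Omega)$.

(ii) If $\nu(\{q\})<2\pi$, then $e^{G*f_k}$ is bounded in $L^2(B_r(q))$ for some
$r>0$.
\end{lemma}

\begin{proof}
(i) If $g$ is continuous, then $g*f_k\to g*\nu$ pointwise and boundedly. It
remains to approximate $G$ by such $g$ in $L^1$, and to note that
$\|(G-g)*\tau\|_{L^1}\le\|G-g\|_{L^1}\,\tau(\Omega)$ for every positive measure
$\tau$.

(ii) Choose $\sigma<2\pi$ and a small disc $D=B_{2r}(q)$ with
$\nu(\overline D)<\sigma$. For large $k$, the measure $\sigma^{-1}f_k\,dy$ has
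mass at most $1$ on $D$. For $x\in B_r(q)$ we have
\[
2\,G*f_k(x)\le C+\int_D\ln\big(|x-y|^{-\sigma/\pi}\big)\frac{f_k(y)}{\sigma}\,dy .
\]
Jensen's inequality, with the missing mass assigned to the value $0$, gives
\[
e^{2G*f_k(x)}\le C\Big(1+\int_D|x-y|^{-\sigma/\pi}\frac{f_k(y)}{\sigma}\,dy\Big).
\]
Since $\sigma/\pi<2$, the integral of the right side over $B_r(q)$ is bounded.
\end{proof}

\section{Asymptotic behavior of solutions}\label{sec3}

We first prove two estimates for a single solution. The first one implies
\eqref{relation}.

\begin{lemma}\label{lemcomp}
Let $L=\max_\Omega e^u\le1$. Then $0\le n-e^u\le C\e L$ in $\Omega$.
\end{lemma}

\begin{proof}
Since $0\le\e n\le\e\le1$, we have $0\le e^w-e^u\le2\e L$ and $e^w\le3L$. We claim
that
\begin{equation}\label{grad}
e^w|\nabla w|^2\le C\lambda^2L\quad\textrm{in }\Omega\setminus Z.
\end{equation}
From $0\le f\le\lambda^2$ and $\int f=4\pi\M$, we get
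\[
|\nabla(G*f)(x)|\le C\int_{|x-y|<1/\lambda}\frac{\lambda^2}{|x-y|}\,dy
+C\lambda\int f\le C\lambda .
\]
By \eqref{green}, it follows that $|\nabla w(x)|\le C(\lambda+1/t)$, where
$t=\dist(x,Z)$. Fix $d>0$ so small that the discs $B_{2d}(p_i)$ are embedded and
disjoint. If $t\ge d/\lambda$, then \eqref{grad} is clear. If
$t=|x-p_i|<d/\lambda$, take any $y$ with $|y-p_i|=d/\lambda$. The values of $G*f$
at $x$ and $y$ differ by at most $C$, so
\[
w(x)\le w(y)+2m_i\ln(\lambda t/d)+C.
\]
As $m_i\ge1$, this gives $e^{w(x)}\le C\lambda^2t^2L$. Together with
$|\nabla w(x)|\le C/t$, it proves \eqref{grad}.

Consequently $\Delta e^w=e^w(|\nabla w|^2-f)\le C\lambda^2L$ outside $Z$, and
hence everywhere, since $e^w$ is smooth. By \eqref{eqn},
\[
(\mu^2-\Delta)(n-e^w)=\mu^2(e^u-e^w)+\lambda\mu e^u(1-n)+\Delta e^w
\le\lambda\mu L+C\lambda^2L .
\]
Evaluating at a maximum point of $n-e^w$, we find $n-e^w\le C\e L$. The lemma
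follows from this, from $e^w-e^u\le2\e L$, and from Lemma \ref{lemsign}.
\end{proof}

The second estimate is a Pohozaev identity with errors.

\begin{lemma}\label{lempoho}
Fix $q\in\Omega$. For small $r>0$, let $\beta=\int_{B_r(q)}f$ and
$A_r=\{x: r\le|x-q|\le\sqrt r\}$. Then
\begin{equation}\label{poho}
\frac{\beta^2}{4\pi}=2\big(1+m(q)\big)\beta+\lambda^2\int_{B_r(q)}n^2
+O\Big(\sqrt r+\e+\int_{A_r}(f+\lambda^2n^2)\Big),
\end{equation}
where the implied constant is independent of $r$, $\lambda$ and $\mu$.
\end{lemma}

\begin{proof}
We may assume that $q=0$ and $2r\le\sqrt r$, and we write $B_r=B_r(0)$. Fix
$\chi\in C_c^\infty(B_2)$ on the plane with $\chi=1$ on $B_1$. The vector field
$X(x)=\chi(x/r)\,x$, extended by zero to $\Omega$, satisfies $|X|\le Cr$ and
$|DX|\le C$. We compute $I=\int f\,X\cdot\nabla w$ in two ways.

First, $\nabla f=f\nabla u-\lambda^2e^u\nabla n$ outside $Z$. By \eqref{eqn2},
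\[
f\nabla w=\nabla f+(\lambda^2e^u+\e f)\nabla n
=\nabla\Big(f+\frac{\lambda^2n^2}{2}\Big)-\e^2\Delta n\,\nabla n .
\]
Since $f$ and $n$ are smooth on $\Omega$, integration by parts gives
\[
I=-\int\Big(f+\frac{\lambda^2n^2}{2}\Big)\dv X
+\e^2\int\Big(\sum_{i,j}\partial_iX_j\,\partial_in\,\partial_jn
-\frac12|\nabla n|^2\dv X\Big).
\]
The last term is $O(\e)$ by \eqref{int}, and $\dv X=2$ in $B_r$. Hence
\begin{equation}\label{I1}
I=-2\beta-\lambda^2\int_{B_r}n^2+O\Big(\e+\int_{A_r}(f+\lambda^2n^2)\Big).
\end{equation}

Second, we use \eqref{green}. Since $\nabla G$ is odd and integrable,
\[
I=\int f\,X\cdot\nabla u_0+\frac12\iint H(x,y)f(x)f(y)\,dx\,dy,
\qquad H(x,y)=\big(X(x)-X(y)\big)\cdot\nabla G(x-y).
\]
Here $X\cdot\nabla u_0=2m(q)\chi(x/r)+O(r)$. The symmetric kernel $H$ satisfies
$|H|\le C$, because $|DX|\le C$. Moreover,
\[
H(x,y)=\begin{cases}
-\frac1{2\pi}+O(r)&\textrm{if }|x|<r\textrm{ and }|y|<r,\\
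O(\sqrt r)&\textrm{if }|x|<r\textrm{ and }|y|>\sqrt r,\\
0&\textrm{if }|x|>\sqrt r\textrm{ and }|y|>\sqrt r.
\end{cases}
\]
In the second line we used $|X|\le Cr$ and $|x-y|\ge\sqrt r/2$. Up to exchanging
$x$ and $y$, every other pair has a point in $A_r$. As $\int f=4\pi\M$, we obtain
\begin{equation}\label{I2}
I=2m(q)\beta-\frac{\beta^2}{4\pi}+O\Big(\sqrt r+\int_{A_r}f\Big).
\end{equation}
Comparing \eqref{I1} and \eqref{I2} gives \eqref{poho}.
\end{proof}

\noindent\textbf{Completion of the proof of Theorem \ref{main}.}
The estimate \eqref{relation} is contained in Lemma \ref{lemcomp}. Let $c$ be as
in \eqref{green}, and put $a=\lambda^2e^c$. By Corollary \ref{corint} and Lemma
\ref{lemBM}(i), we can pass to a subsequence along which $f$ converges weakly to
a positive measure $\nu$, and
\[
G*f\to G*\nu\ \textrm{ in $L^1(\Omega)$ and a.e.},\qquad
c\to c_\infty\in[-\infty,0],\qquad a\to a_\infty\in[0,\infty].
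\]

\medskip\noindent\textbf{Case 1.} $c_\infty>-\infty$.

By \eqref{green}, $u$ converges in $L^1(\Omega)$ and a.e.\ to
$u_\infty=c_\infty+u_0+G*\nu$, which is finite a.e. By \eqref{relation},
$n\to e^{u_\infty}$ a.e. Since $\int e^u(1-n)=4\pi\M\lambda^{-2}\to0$, we get
$e^{u_\infty}(1-e^{u_\infty})=0$, that is, $u_\infty=0$ a.e. Now let
$K\subset\Omega\setminus Z$ be compact, and fix a small $r<\dist(K,Z)$. As $u$ is
superharmonic outside $Z$, for all $x\in K$ we have
\[
0\ge u(x)\ge\frac1{\pi r^2}\int_{B_r(x)}u\ge-\frac{\|u\|_{L^1(\Omega)}}{\pi r^2}\to0 .
\]
This is alternative (i).

\medskip\noindent\textbf{Case 2.} $c_\infty=-\infty$.

Now $e^u\to0$ a.e.\ by \eqref{green}, and so $n\to0$ a.e.\ by \eqref{relation}.
Applying Fatou's lemma to $f=a\,e^{u_0+G*f}e^{-\e n}(1-n)$, we obtain
\begin{equation}\label{fatou}
\int a_\infty\,e^{u_0+G*\nu}\le4\pi\M .
\end{equation}
In particular, $a$ is bounded. Let $B$ be the finite set of points $q$ with
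$\nu(\{q\})\ge2\pi$.

\medskip\noindent\textbf{Step 1.} For every compact set
$K\subset\Omega\setminus B$, there is a constant $C_K$ such that
\begin{equation}\label{outside}
f\le\lambda^2e^u\le C_K\,a\quad\textrm{on }K.
\end{equation}
Indeed, \eqref{green} gives $f\le\lambda^2e^u\le Ca\,e^{G*f}$ in $\Omega$. If
$q\notin B$, then Lemma \ref{lemBM}(ii) shows that $f$ is bounded in
$L^2(B_r(q))$ for some $r>0$. On $B_{r/2}(q)$ we therefore have
\[
G*f\le\|G\|_{L^2(\Omega)}\|f\|_{L^2(B_r(q))}+C\int f\le C.
\]
Covering $K$ by finitely many such discs proves \eqref{outside}.

\medskip\noindent\textbf{Step 2.} Suppose that $B=\emptyset$. Then
\eqref{outside} holds on $\Omega$. Thus $\lambda^2\max e^u\le C$, and
$\int f=4\pi\M$ forces $a_\infty>0$. Let $v=u+2\ln\lambda-u_0$. Its mean value
$\ln a-\e\int n$ is bounded. By \eqref{equ} and Lemma \ref{lemcomp},
\[
|\Delta v|\le4\pi\M+C\lambda\mu\,\e\max e^u=4\pi\M+C\lambda^2\max e^u\le C.
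\]
Hence $v$ is bounded in $W^{2,p}(\Omega)$ for every $p<\infty$, and a subsequence
converges in $C^1(\Omega)$ to a function $\hat w$. Lemma \ref{lemcomp} also gives
$n\to0$ uniformly, so $f=e^{v+u_0}(1-n)\to e^{\hat w+u_0}$ uniformly. Passing to
the limit in \eqref{eqw}, which reads $\Delta(v+\e n)+f=4\pi\M$, we obtain
alternative (ii).

\medskip\noindent\textbf{Step 3.} Suppose from now on that $B\ne\emptyset$. For
$q\in B$ and $\alpha=\nu(\{q\})$, we claim that
\begin{equation}\label{mass}
\alpha\ge8\pi\big(1+m(q)\big).
\end{equation}
Fix $r$ so small that Lemma \ref{lempoho} applies and $A_r\cap B=\emptyset$.
Since $0\le n-e^u\le1$, we have $n^2\le2e^{2u}+2(n-e^u)$. By \eqref{outside} and
\eqref{int},
\[
\lambda^2\int_{A_r}n^2\le C_r\lambda^{-2}+8\pi\M\e\to0 .
\]
By \eqref{outside}, $f$ is bounded near $\partial A_r$, so
$\nu(\partial A_r)=0$. Hence $\int_{B_r(q)}f\to\nu(B_r(q))$ and
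$\int_{A_r}f\to\nu(A_r)$. Dropping the nonnegative term
$\lambda^2\int_{B_r(q)}n^2$ in \eqref{poho} and passing to the limit, we get
\[
\frac{\nu(B_r(q))^2}{4\pi}\ge2\big(1+m(q)\big)\nu(B_r(q))-C\big(\sqrt r+\nu(A_r)\big),
\]
with $C$ independent of $r$. As $r\to0$, we have $\nu(B_r(q))\to\alpha>0$ and
$\nu(A_r)\le\nu(\{0<|x-q|\le\sqrt r\})\to0$. This proves \eqref{mass}.

\medskip\noindent\textbf{Step 4.} Take $q$ and $\alpha$ as in Step 3. Since $G$
is bounded below, $G*\nu\ge\alpha G(\cdot-q)-C$. Therefore, near $q$,
\[
e^{u_0+G*\nu}\ge C^{-1}|x-q|^{2m(q)-\frac{\alpha}{2\pi}} .
\]
By \eqref{mass} the exponent is at most $-4$, so this function is not integrable.
Thus \eqref{fatou} forces $a_\infty=0$. Now \eqref{outside} shows that
$u+2\ln\lambda\to-\infty$ and $f\to0$ locally uniformly in $\Omega\setminus B$.
Writing $B=\{\hat q_1,\dots,\hat q_s\}$, we conclude that
$\nu=\sum_j\alpha_j\delta_{\hat q_j}$, where each $\alpha_j$ satisfies
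\eqref{mass}.

Finally, let $q^j_{\lambda,\mu}$ be a maximum point of $u$ on a small closed disc
centered at $\hat q_j$ which contains no other point of $B$. Since
$f\le\lambda^2e^u$ and $\nu$ has an atom at $\hat q_j$, we have
$(u+2\ln\lambda)(q^j_{\lambda,\mu})\to+\infty$. By \eqref{outside}, this implies
$q^j_{\lambda,\mu}\to\hat q_j$. Hence alternative (iii) holds, and Theorem
\ref{main} is proved. \qed

\end{document}
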